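\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\dom}{\mathscr{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\thet}{\vartheta}
\newcommand{\jl}{\underline{j}}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Interlacing, sharp bounds and nodal domains \\ for the fractional Laplace operator in the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda_{d,n}$, $n \ge 0$, be the radial Dirichlet eigenvalues of $(-\Delta)^{\alpha/2}$ in the unit ball of $\R^d$. The conjecture of Ba\~nuelos and Kulczycki, now a theorem, is equivalent to $\lambda_{d+2,0} < \lambda_{d,1}$. We prove that $\lambda_{d,n} < \lambda_{d+1,n} < \dots < \lambda_{d+4,n} < \lambda_{d,n+1}$ for all $d$, $n$ and $\alpha$, and that $4$ cannot be replaced by $5$. The inequalities hold for a general increasing radial symbol. For $d \ge 2$ we bound $\lambda_{d,n}$ from both sides by zeroes of Bessel functions, with optimal additive constants, and we find an asymptotic formula which is uniform in $d$, $n$ and $\alpha$. It follows that eigenvalues of different symmetry classes coincide for a countable dense set of $\alpha$. Finally, we show that in every dimension the radial eigenfunction with index $n$ has exactly $n$ zeroes.
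\end{abstract}

\noindent {\it Keywords}: Fractional Laplace operator, unit ball, interlacing, Bessel zeroes, oscillation theorem

\smallskip
\noindent {\it 2020 Mathematics Subject Classification}: 35P15, 35P20, 35R11, 33C10

\section{Introduction and main results}
\label{sec:intro}

For $\alpha \in (0,2)$, the \emph{fractional Laplace operator} $(-\Delta)^{\alpha/2}$ is the Fourier multiplier on $\R^d$ with symbol $|\xi|^\alpha$. More generally, call $\psi : [0,\infty) \to [0,\infty)$ \emph{admissible} if it is continuous, strictly increasing, unbounded and of at most polynomial growth, and let $\psi(-\Delta)$ be the multiplier with symbol $\psi(|\xi|^2)$. We study the problem
\begin{equation}\label{eq:problem}
 \begin{cases} \psi(-\Delta) \ph(y) = \lambda \ph(y) & \text{for } y \in D, \\ \ph(y) = 0 & \text{for } y \notin D, \end{cases}
\end{equation}
in the unit ball $D \subset \R^d$. It is understood in the weak sense, with the form $\int \psi(|\xi|^2) |\hat\ph(\xi)|^2 d\xi$ defined on all $\ph \in L^2(D)$ for which it is finite. The main case is $\psi(x) = x^{\alpha/2}$.

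Let $\lambda_{d,0} \le \lambda_{d,1} \le \dots$ be the eigenvalues of the radial solutions $\ph_{d,n}(|y|)$ of~\eqref{eq:problem}. As Dyda, Kuznetsov and Kwa\'snicki observed, these determine the whole spectrum. Their argument uses only Bochner's relation, so it applies to every admissible $\psi$.

\begin{proposition}[{\cite[Proposition~1]{dkk}}]\label{prop:bochner}
The functions $V(y) \ph_{d+2l,n}(|y|)$, where $l, n \ge 0$ and $V$ runs through an orthogonal basis of homogeneous harmonic polynomials of degree $l$, form a complete orthogonal system of solutions of~\eqref{eq:problem}. The corresponding eigenvalues are $\lambda_{d+2l,n}$.
\end{proposition}

For the fractional Laplace operator, the article~\cite{dkk} gives a numerical scheme for two-sided bounds for $\lambda_{d,n}$. It is used there to prove $\lambda_{d+2,0} < \lambda_{d,1}$ when $d \le 2$, or $d \le 9$ and $\alpha = 1$. This inequality says that the second eigenfunctions are antisymmetric, as conjectured by Ba\~nuelos and Kulczycki (see~\cite{bk,dkk}). Ferreira~\cite{ferreira} treated $d = 3$. The conjecture was then proved in full by Fall, Feulefack, Temgoua and Weth~\cite{fftw}, and by Benedikt, Bobkov, Dhara and Girg~\cite{bbdg}. Simplicity of the radial eigenvalues was established in~\cite{dfw}.

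The strongest earlier result known to us is the Dirichlet--Neumann bracketing of Kwa\'snicki and Wszo{\l}a~\cite{kw}, valid when $\psi$ is a complete Bernstein function. Write $\nu = d/2 - 1$, let $j_{\nu,i}$ be the $i$-th positive zero of the Bessel function $J_\nu$, and put $j_{\nu,0} = 0$. In the radial class their theorem gives
\begin{equation}\label{eq:kw}
 \psi(j_{\nu+1,n}^2) \le \lambda_{d,n} \le \psi(j_{\nu,n+1}^2),
\end{equation}
with strict inequalities unless $\psi$ is meromorphic in $\C \setminus \{0\}$. The upper bound goes back to~\cite{cs}. In particular $\lambda_{d+2,n} \le \lambda_{d,n+1}$. Our first theorem doubles this shift of dimension and removes the assumption that $\psi$ is a Bernstein function. It also shows that $\lambda_{d,n}$ increases with $d$ for $n \ge 1$, which was left open in~\cite[Section~3]{dkk}.

\begin{theorem}\label{th:interlacing}
For every admissible $\psi$, $d \ge 1$ and $n \ge 0$,
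\[
 \lambda_{d,n} < \lambda_{d+1,n} < \lambda_{d+2,n} < \lambda_{d+3,n} < \lambda_{d+4,n} < \lambda_{d,n+1} .
\]
In particular, for $d \ge 2$ the three smallest distinct eigenvalues of~\eqref{eq:problem} are $\lambda_{d+2l,0}$ with $l = 0, 1, 2$, and their eigenfunctions are $V(y) \ph_{d+2l,0}(|y|)$ with $V$ of degree $l$.
\end{theorem}

The next result concerns the fractional Laplace operator and requires some notation. Put $s = \alpha/2$, $\delta = 1 - s$, and for $t > 0$, $b \ge 0$ let
\[
 \thet(t) = \frac{1}{\pi} \arg(1 - t^s e^{-i \pi s}) \in (0, \delta), \qquad
 \Theta(b) = \int_0^\infty \frac{\thet(t) \, dt}{2 (1+t) \sqrt{t + b^2}} .
\]
We will see that $\Theta(0) = (2-\alpha)\pi/8$ and $\delta/2 \le \Theta(1) \le \delta/\sqrt{2}$.

\begin{theorem}\label{th:bounds}
Let $\psi(x) = x^{\alpha/2}$ with $0 < \alpha < 2$, and let $d \ge 2$, $n \ge 0$ and $j = j_{\nu,n+1}$. Then
\begin{equation}\label{eq:bounds}
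 j_{\nu-\delta,n+1} + \delta - \Theta(1) < \lambda_{d,n}^{1/\alpha} < j_{\nu,n+1} - \Theta(1) .
\end{equation}
Furthermore, with a constant $C$ independent of $d$, $n$ and $\alpha$,
\begin{equation}\label{eq:asymp}
 \Bigl| \lambda_{d,n}^{1/\alpha} - j + \Theta\Bigl(\frac{\nu}{j}\Bigr) \Bigr| \le C \, \frac{\log j}{j} .
\end{equation}
\end{theorem}

Both bounds in~\eqref{eq:bounds} improve on~\eqref{eq:kw}. Their difference tends to $0$ as $d \to \infty$ with $n$ fixed, so neither additive constant can be improved, for any $\alpha$ and $n$. For $\alpha = 1$ they read
\[
 j_{(d-3)/2,n+1} + \tfrac12 - \tfrac1\pi < \lambda_{d,n} < j_{(d-2)/2,n+1} - \tfrac1\pi .
\]
For example, $6.561 < \lambda_{9,0} < 6.670$ and $j - \Theta(\nu/j) \approx 6.6306$, while the tables in~\cite{dkk} give $\lambda_{9,0} \approx 6.6303$.

By Proposition~\ref{prop:bochner}, formula~\eqref{eq:asymp} describes every eigenvalue of the ball. Asymptotic formulas for individual eigenvalues were known for the interval~\cite{k12,zhang}; in higher dimensions they are listed as an open problem in~\cite{zhang}.

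In view of Theorem~\ref{th:interlacing}, one may ask whether the entire spectrum is ordered as for the Laplace operator. The answer is negative.

\begin{corollary}\label{cor:order}
Let $\psi(x) = x^{\alpha/2}$ and $d \ge 2$.
\begin{itemize}
\item[(i)] For every $\alpha \in (0,2)$ we have $\lambda_{d+5,n} > \lambda_{d,n+1}$ for all large $n$.
\item[(ii)] Let $X_d$ be the set of $\alpha \in (0,2)$ for which the numbers $\lambda_{d+2l,n}$, $l, n \ge 0$, are not pairwise distinct. Then $X_d$ is countable and dense in $(0,2)$. On every interval of values of $\alpha$, some radial and some non-radial eigenvalue exchange their order.
\end{itemize}
\end{corollary}

Our last theorem is a version of Sturm's oscillation theorem. For the fractional Laplace operator it was known for $n = 1$, by the work of Fall and Weth~\cite{fw}, and for the interval (which covers $d = 1$ and $d = 3$), by the work of Zhang~\cite{zhang}.

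\begin{theorem}\label{th:sturm}
Let $\psi$ be an unbounded complete Bernstein function, for instance $\psi(x) = x^{\alpha/2}$, and let $d \ge 1$, $n \ge 0$. Then $\ph_{d,n}(0) \ne 0$, and $\ph_{d,n}$ has exactly $n$ zeroes in $(0,1)$, all of them simple.
\end{theorem}

\begin{corollary}\label{cor:courant}
Let $\psi(x) = x^{\alpha/2}$, $d \ge 2$ and $\alpha \in (0,2) \setminus X_d$, and let $\lambda_0 \le \lambda_1 \le \dots$ be all eigenvalues of~\eqref{eq:problem}, with multiplicity. Then every eigenfunction corresponding to $\lambda_N$ has at most $N+1$ nodal domains.
\end{corollary}

For $\alpha \in X_d$ we obtain this Courant bound only for eigenfunctions of the product form in Proposition~\ref{prop:bochner}. We do not know whether it holds for their linear combinations.

Our proofs treat Fourier transforms of radial eigenfunctions like orthogonal polynomials, in the spirit of de~Branges~\cite{db}. The lowest eigenvalue appears in this form in~\cite{carneiro}, as the norm of an embedding of weighted Paley--Wiener spaces. Lemma~\ref{lem:markov} is an analogue of A.~Markov's theorem on zeroes of orthogonal polynomials~\cite[Section~6.12]{szego}. The identity~\eqref{eq:loop} is modelled on the ladder relations for such polynomials~\cite{ci}. The proof of Theorem~\ref{th:sturm} writes $\ph_{d,n}$ as a Bessel function plus a term of constant sign. Representations of this type were found by Kwa\'snicki~\cite{k11} for the half-line and by Zhang~\cite{zhang} for the interval, and Zhang used his to count zeroes.

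Section~\ref{sec:notation} sets up the spaces of entire functions, and Section~\ref{sec:interlacing} proves Theorem~\ref{th:interlacing}. Theorem~\ref{th:bounds} and Corollary~\ref{cor:order} are proved in Section~\ref{sec:bounds}, and Theorem~\ref{th:sturm} and Corollary~\ref{cor:courant} in Section~\ref{sec:nodal}.

\section{Notation}
\label{sec:notation}

Integrals written without a variable are taken over $(0,\infty)$ with respect to $dx$. For $R > 0$, let $\E_R$ be the space of entire functions $F$, real on $\R$, such that
\[
 |F(z^2)| \le C (1+|z|)^M e^{R |\im z|}, \qquad z \in \C,
\]
for some $C$ and $M$. It is closed under differentiation, multiplication by real polynomials, and division by $x - x_0$ when $x_0$ is a real zero.

A \emph{weight} is a positive $C^1$ function $\rho$ on $(0,\infty)$, integrable near $0$, for which $v_\rho(x) = x \rho'(x)/\rho(x)$ is bounded. For an admissible $\psi$ let
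\[
 \dom = \dom(\psi,\rho,R) = \Bigl\{ F \in \E_R : \int (1+\psi) F^2 \rho < \infty \Bigr\} .
\]
This space has infinite dimension: it contains $F$ whenever $F(z^2)$ is the Fourier transform of a real even function in $C_c^\infty(-R,R)$.

\begin{lemma}\label{lem:compact}
The space $\dom$ is complete in its natural norm and compactly embedded in $L^2(\rho)$. If $\psi(x) = x$ and $F \in \dom$, then $F' \in \dom$.
\end{lemma}

\begin{proof}
Let $f(z) = F(z^2)$. By the Paley--Wiener--Schwartz theorem, $f = f * \phi$ on $\R$, where $\phi$ is a fixed Schwartz function with $\hat\phi = 1$ near $[-R,R]$. Put $\|F\|_* = \|(1+|z|)^{-M} f\|_{L^2(\R)}$, with $M$ so large that
\begin{equation}\label{eq:star}
 \|F\|_* \le C \bigl( \|F\|_{L^2(\rho)} + \max\nolimits_{[0,1]} |F| \bigr) .
\end{equation}
The convolution formula and the Phragm\'en--Lindel\"of principle give
\[
 |f(z)| \le C \|F\|_* (1+|z|)^M e^{R|\im z|} .
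\]
Hence every $\|\cdot\|_*$-bounded sequence has a subsequence converging locally uniformly to an element of $\E_R$. It follows that $\|F\|_* \le C \|F\|_{L^2(\rho)}$. Indeed, a sequence with $\|F\|_* = 1$ and $\|F\|_{L^2(\rho)} \to 0$ would tend to $0$ locally uniformly, contradicting~\eqref{eq:star}. Completeness now follows from Fatou's lemma, and compactness from $\psi(x) \to \infty$.

For the last claim let $W(z) = |z|^3 \rho(z^2)$ for $|z| \ge 1$, and $W(z) = \rho(1)$ otherwise. Since $v_\rho$ is bounded, $W(z) \le (1+|z-z'|)^{M'} W(z')$ for some $M'$. Thus $f \in L^2(W)$ implies $f' = f * \phi' \in L^2(W)$. Finally, $|F'(z^2)| \le |f'(z)|$ for $|z| \ge 1$.
\end{proof}

Consequently, the min-max values $\Lambda_n(\psi,\rho,R)$, $n \ge 0$, of the quotient $\int \psi F^2 \rho / \int F^2 \rho$ on $\dom$ are the eigenvalues of the problem
\begin{equation}\label{eq:eigen}
 \int (\psi - \lambda) F G \rho = 0 \qquad \text{for all } G \in \dom .
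\end{equation}
They exceed $\psi(0)$. We have $\Lambda_n \le \lambda$ (respectively $\Lambda_n < \lambda$) if and only if $\int (\psi-\lambda) F^2 \rho$ is non-positive (respectively negative definite) on a subspace of dimension $n+1$. When $\psi(x) = x$ we write $x_n(\rho,R)$ for $\Lambda_n(\psi,\rho,R)$.

For $\mu > -1$ let $\J_\mu(x) = \Gamma(\mu+1) (2/\sqrt{x})^\mu J_\mu(\sqrt{x})$. We use the Paley--Wiener theorem for the Hankel transform (see~\cite[Section~50]{db}): the map
\[
 \ph \mapsto \int_0^1 \ph(r) \J_\mu(x r^2) r^{2\mu+1} dr
\]
is a multiple of a unitary operator from the real space $L^2((0,1), r^{2\mu+1} dr)$ onto $\E_1 \cap L^2(x^\mu)$. For $\mu = \nu$ it is, up to a constant, the Fourier transform of a radial function in the variable $x = |\xi|^2$. Therefore
\begin{equation}\label{eq:ident}
 \lambda_{d,n} = \Lambda_n(\psi, x^\nu, 1) .
\end{equation}

Moreover, for all real $\mu > -1$,
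\begin{equation}\label{eq:bessel}
 x_n(x^\mu, R) = j_{\mu,n+1}^2 / R^2 .
\end{equation}
To see this, take $R = 1$ by scaling. The Fourier--Bessel basis is mapped to multiples of $\J_\mu(x)/(x - j_{\mu,i}^2)$, which lie in $\dom$. They satisfy~\eqref{eq:eigen} because $\int \J_\mu G x^\mu = 0$ for $G \in \dom$. Indeed, the inverse transform $\int \J_\mu(x r^2) G(x) x^\mu dx$ converges absolutely, is continuous in $r > 0$, and vanishes for $r > 1$.

We also need two estimates for $j = j_{\mu,i}$. The function $h(b) = \int_0^\infty K_0(z) e^{-bz} dz$ is smooth and decreasing on $(-1,\infty)$, with $h(-\frac12) < 3$, $h(0) = \frac\pi2$ and $h(1) = 1$. For $b \ge 0$,
\begin{equation}\label{eq:h}
 h(b) = \int_0^\infty \frac{dt}{2(1+t)\sqrt{t+b^2}} .
\end{equation}
Watson's formula~\cite[\S15.6]{watson} states that $dj/d\mu = 2j \int_0^\infty K_0(2j \sinh t) e^{-2\mu t} dt$. Since $\sinh t \ge t$,
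\begin{equation}\label{eq:watson}
 dj/d\mu \le h(\mu/j) \qquad \text{if } \mu/j > -1 .
\end{equation}
Substituting $z = 2j\sinh t$ and using $\cosh t \le e^t$, we also get $dj/d\mu \ge h((\mu+\frac12)/j)$ for $\mu \ge -\frac12$. Hence $j - \mu$ is increasing for $\mu \ge -\frac12$. As $j_{-1/2,1} = \frac\pi2$ and $j_{1/2,1} = \pi$,
\begin{equation}\label{eq:jlow}
 j_{\mu,i} \ge \mu + \tfrac12 + \tfrac\pi2 \quad (\mu \ge -\tfrac12), \qquad j_{\mu,i} \ge \mu - \tfrac12 + \pi \quad (\mu \ge \tfrac12) .
\end{equation}

\section{Interlacing}
\label{sec:interlacing}

Theorem~\ref{th:interlacing} rests on two comparison results.

\begin{lemma}\label{lem:markov}
If $\rho_1$, $\rho_2$ are weights and $\rho_2/\rho_1$ is non-decreasing, then $\Lambda_n(\psi,\rho_1,R) \le \Lambda_n(\psi,\rho_2,R)$. The inequality is strict if $\rho_2/\rho_1$ is strictly increasing.
\end{lemma}

\begin{proof}
Write $\lambda = \Lambda_n(\psi,\rho_2,R) = \psi(x_*)$, and multiply $\rho_1$ by a constant so that $\rho_1(x_*) = \rho_2(x_*)$. Then $\psi - \lambda$ and $\rho_2 - \rho_1$ have the same sign, so $(\psi-\lambda)\rho_1 \le (\psi-\lambda)\rho_2$. The span of the first $n+1$ eigenfunctions for $\rho_2$ is contained in $\dom(\psi,\rho_1,R)$, and on this span
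\[
 \int (\psi-\lambda) F^2 \rho_1 \le \int (\psi-\lambda) F^2 \rho_2 \le 0 .
\]
If $\rho_2/\rho_1$ is strictly increasing, the first inequality is strict for $F \ne 0$.
\end{proof}

\begin{lemma}\label{lem:shift}
A non-zero solution of~\eqref{eq:eigen} has no zeroes in $(-\infty,0]$. The eigenvalues are simple, and $\Lambda_n(\psi, x^2\rho, R) < \Lambda_{n+1}(\psi,\rho,R)$.
\end{lemma}

\begin{proof}
Let $\lambda = \psi(x_*)$. If $F(-t) = 0$ with $t \ge 0$, then $G = (x - x_*)F/(x+t)$ belongs to $\dom$. For this $G$ the integrand in~\eqref{eq:eigen} is positive almost everywhere, a contradiction. In particular $F(0) \ne 0$ for every eigenfunction, so every eigenspace has dimension one.

Let $F_0, \dots, F_{n+1}$ be the first $n+2$ eigenfunctions. The functions in their span that vanish at $0$ form a space of dimension $n+1$, which does not contain $F_{n+1}$. So the Rayleigh quotient is less than $\Lambda_{n+1}(\psi,\rho,R)$ on this space. Its elements have the form $xG$ with $G \in \dom(\psi,x^2\rho,R)$, and the quotient of $xG$ for $\rho$ equals the quotient of $G$ for $x^2 \rho$.
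\end{proof}

By~\eqref{eq:ident}, increasing $d$ by $1$ multiplies the weight by $x^{1/2}$. Thus Lemma~\ref{lem:markov} gives the first four inequalities of Theorem~\ref{th:interlacing}, and Lemma~\ref{lem:shift} gives the last one. The remaining statement follows from Proposition~\ref{prop:bochner}, because $\lambda_{d+2l,n} > \lambda_{d+4,0}$ whenever $l \ge 3$ or $n \ge 1$. \qed

\section{Analytical bounds}
\label{sec:bounds}

In this section $d \ge 2$ and $n$ are fixed, $\lambda_{d,n}$ refers to the fractional Laplace operator, and
\[
 k = \lambda_{d,n}^{1/\alpha}, \qquad j = j_{\nu,n+1}, \qquad \jl = j_{\nu-\delta,n+1} .
\]
We express these three numbers as values of one functional $\kappa$ of the weight, and then estimate the derivative of $\kappa$.

\subsection{Deformation of the weight}

Let $\rho$ be a weight with
\begin{equation}\label{eq:class}
 -1 < \mu \le v_\rho \le \mu + \gamma .
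\end{equation}
By Lemma~\ref{lem:markov} and~\eqref{eq:bessel},
\begin{equation}\label{eq:zeros}
 j_{\mu,i+1}^2 \le R^2 x_i(\rho,R) \le j_{\mu+\gamma,i+1}^2 , \qquad i \ge 0.
\end{equation}
The number $R^2 x_n(\rho,R) = x_n(\rho(\cdot/R^2),1)$ is continuous in $R$, because $v_\rho$ is bounded. We may therefore define
\[
 \kappa(\rho) = \min \{ R > 0 : x_n(\rho,R) \le 1 \} ,
\]
and $x_n(\rho,\kappa(\rho)) = 1$. Note that $\kappa(x^\mu) = j_{\mu,n+1}$, and $\kappa(\rho_1) \le \kappa(\rho_2)$ if $\rho_2/\rho_1$ is non-decreasing.

In the next two lemmas we assume~\eqref{eq:class} with $\gamma \le 1$. We put $R = \kappa(\rho)$ and $w = (x-1)\rho$, and we let $F$ be an eigenfunction for $x_n(\rho,R) = 1$. Thus $\int F G w = 0$ for all $G \in \dom = \dom(x,\rho,R)$. Since $\int F^2 w = 0$,
\[
 \int F^2 x w' = \int F^2 \rho \bigl( x + (x-1)(v_\rho - \mu - \gamma) \bigr) \ge \int F^2 \rho \min(x,1) > 0 .
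\]
We normalise $F$ so that $\int F^2 x w' = R/2$, and we define
\[
 S(t) = \int \frac{(x-1)^2 F^2 \rho}{x+t}, \qquad t > 0 .
\]

\begin{lemma}\label{lem:S}
If $p = \mu + \frac12 \ge 0$, or if $p \ge |\mu| + \frac12$, then
\[
 S(t) \ge \frac{R}{2 (\sqrt{R^2 t + p^2} + \gamma)}, \qquad t > 0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: zeroes.} Let $P = (x-1)F$, so that $\int P G \rho = 0$ for $G \in \dom$. If $\zeta \in \C$ is a zero of $P$, then $P/(x-\zeta)$ solves the complexified problem~\eqref{eq:eigen} with eigenvalue $\zeta$. So $\zeta$ is one of the numbers $x_i(\rho,R)$. The zero is simple, since otherwise $G = P/(x-\zeta)^2$ would give $\int G P \rho > 0$. As $P$ has order at most $\frac12$, Hadamard's theorem and~\eqref{eq:zeros} yield, with $z = R\sqrt{t}$,
\begin{equation}\label{eq:Sigma}
 \Sigma(t) := -\frac{t P'(-t)}{P(-t)} = \sum_{P(\zeta) = 0} \frac{t}{t+\zeta} \le \sum_{i \ge 1} \frac{z^2}{z^2 + j_{\mu,i}^2} = \frac{L(z) - \mu}{2} ,
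\end{equation}
where $L(z) = z I_\mu'(z)/I_\mu(z)$ and $I_\mu$ is the modified Bessel function.

We claim that $L(z) \le Y(z) := \sqrt{z^2+p^2} - \frac12$, a bound of Amos type~\cite{amos}. The expansions at $0$ show that $L < Y$ for small $z > 0$. Moreover $z L' = z^2 + \mu^2 - L^2$, while
\[
 z Y' - (z^2 + \mu^2 - Y^2) = p^2 - \frac{p^2}{\sqrt{z^2+p^2}} + \frac14 - \mu^2 \ge \Bigl(p - \frac12\Bigr)^2 - \mu^2 \ge 0 .
\]
The claim follows by comparison.

\emph{Step 2: an identity.} Let $\beta = -tF'(-t)/F(-t) = \Sigma(t) - t/(1+t)$. By Lemma~\ref{lem:compact}, $G = (xF' - \beta F)/(x+t)$ belongs to $\dom$. We use it in $\int F G w = 0$ and integrate by parts:
\[
 2\beta \int \frac{F^2 w}{x+t} = \int (F^2)' \frac{x w}{x+t} = -\int F^2 \rho B, \qquad B = \frac{x + (x-1) v_\rho}{x+t} + \frac{t(x-1)}{(x+t)^2} .
\]
The boundary terms vanish because $x\rho \to 0$ at $0$ and $x F^2 \rho$ is integrable. From $\int F^2 w = 0$ and $\frac{1+t}{x+t} = 1 - \frac{x-1}{x+t}$ we obtain
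\[
 \int \frac{F^2 w}{x+t} = -\frac{S(t)}{1+t} .
\]
Hence $2\beta S(t) = (1+t) \int F^2 \rho B$. The same elementary identity gives
\[
 (1+t) \rho B = x w' - w + \frac{2 t w}{x+t} - \frac{(x-1)^2 v_\rho \rho}{x+t} - \frac{t (x-1)^2 \rho}{(x+t)^2} .
\]
Multiplying by $F^2$ and integrating, we arrive at
\begin{equation}\label{eq:loop}
 2 \Sigma(t) S(t) + \int \frac{v_\rho (x-1)^2 F^2 \rho}{x+t} - t S'(t) = \frac{R}{2} .
\end{equation}

\emph{Step 3: comparison.} Let $T(t) = \sqrt{R^2 t + p^2} + \gamma$. By Step~1, \eqref{eq:class} and~\eqref{eq:loop},
\[
 (T - \tfrac12) S - t S' \ge R/2 .
\]
The function $S_* = R/(2T)$ satisfies the reverse inequality, because $-tS_*' \le S_*/2$. Thus $t (S_* - S)' \ge (T - \frac12)(S_* - S)$. If $S_* - S$ were positive at some point, Gronwall's inequality would force it to tend to infinity as $t \to \infty$. This is impossible, since $S_* - S \le S_*$.
\end{proof}

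For a measurable $m : (0,\infty) \to [0,1]$ let
\[
 f_m(x) = \int_0^\infty \Bigl( \frac{1}{1+t} - \frac{1}{x+t} \Bigr) m(t) \, dt .
\]
Then $0 \le x f_m'(x) \le \sup m$, and $f_1(x) = \log x$.

\begin{lemma}\label{lem:derivative}
We have
\[
 \limsup_{\eta \to 0^+} \frac{\kappa(\rho e^{-\eta f_m}) - \kappa(\rho)}{\eta} \le -\int_0^\infty \frac{m(t) S(t)}{1+t} \, dt .
\]
\end{lemma}

\begin{proof}
Decreasing $m$ does not decrease $\kappa(\rho e^{-\eta f_m})$. By monotone convergence, we may thus assume that $m$ has compact support in $(0,\infty)$, so that $f_m$ is bounded. The integral in the statement equals $\int F^2 w f_m$. Fix $c$ with $cR < \int F^2 w f_m$, put $w_\eta = w e^{-\eta f_m}$, and consider the quadratic forms
\[
 q_\eta(G) = \int_0^\infty G(x)^2 w_\eta(e^{2c\eta} x) \, dx
\]
on the span of the first $n+1$ eigenfunctions. They are continuously differentiable in $\eta$, since the $\eta$-derivative of $w_\eta(e^{2c\eta}x)$ is $O((1+x)\rho)$. The form $q_0$ is non-positive and vanishes only on multiples of $F$. Furthermore,
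\[
 \partial_\eta q_\eta(F) \big|_{\eta = 0} = 2c \int F^2 x w' - \int F^2 w f_m = cR - \int F^2 w f_m < 0 .
\]
Hence $q_\eta$ is negative definite for small $\eta > 0$. The functions $G(e^{-2c\eta}x)$ belong to $\E_{R e^{-c\eta}}$, so a change of variable gives $\kappa(\rho e^{-\eta f_m}) \le R e^{-c\eta}$. The upper limit is therefore at most $-cR$, and the lemma follows.
\end{proof}

We apply these lemmas to $g(x) = (x^s - 1)/(s(x-1))$. Since $s (x-1) g = x^s - 1$, the condition $x_n(x^\nu g, R) \le 1$ is equivalent to $\Lambda_n(x^s, x^\nu, R) \le 1$. By~\eqref{eq:ident} and scaling, this means $R^{-\alpha} \lambda_{d,n} \le 1$. Thus
\[
 \kappa(x^\nu g) = k .
\]
The function $-\log g$ is holomorphic in $\C \setminus (-\infty,0]$, vanishes at $1$, is bounded near $0$, and is $O(\log|x|)$ at infinity. Its imaginary part at $-t \pm i0$ is $\pm\pi\thet(t)$. Cauchy's formula therefore gives $g = e^{-f_\thet}$. In particular $-\delta \le v_g \le 0$.

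We join $j$ to $k$, and $k$ to $\jl$, by the following families of weights, where $0 \le \eps \le 1$:
\[
\begin{array}{l|l|l|l|l|l|l}
 & \rho_\eps & m & \mu & \gamma & \kappa(\rho_0) & \kappa(\rho_1) \\ \hline
 \text{(U)} & x^\nu g^\eps & \thet & \nu - \eps\delta & \eps\delta & j & k \\
 \text{(L)} & x^{\nu - \eps\delta} g^{1-\eps} & \delta - \thet & \nu - \delta & (1-\eps)\delta & k & \jl
\end{array}
\]
In both cases $\rho_{\eps+\eta} = \rho_\eps e^{-\eta f_m}$, and $\rho_\eps$ satisfies~\eqref{eq:class} with the listed $\mu$ and $\gamma$. The function $R_\eps = \kappa(\rho_\eps)$ is non-increasing, so $\jl \le k \le j$ and $R_0 - R_1 \ge -\int_0^1 \partial_\eps R_\eps \, d\eps$. Lemmas~\ref{lem:S} and~\ref{lem:derivative}, together with $R_\eps \ge R_1$, give our basic estimate
\begin{equation}\label{eq:basic}
 R_0 - R_1 \ge \int_0^1 \int_0^\infty \frac{m(t) \, dt \, d\eps}{2(1+t) \bigl( \sqrt{t + p^2/R_1^2} + \gamma/R_1 \bigr)} .
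\end{equation}
Here $p = p(\eps)$ is any continuous function allowed by Lemma~\ref{lem:S}.

\subsection{Estimates for $d + \alpha \ge 3$ or $n \ge 1$}

The function $\thet$ increases from $0$ to $\delta$, and $\thet(t) + \thet(1/t) = \delta$. This symmetry and~\eqref{eq:h} give $\Theta(0) = \delta h(0)/2 = (2-\alpha)\pi/8$.

Substitute $u = (1+t)^{-1/2}$ and put $m_i = \int_0^1 m u^i du$. There is a random variable $U \in (0,1)$ with $\thet = \delta \, \mathbf{P}(U \ge u)$, and the symmetry means that $U^2$ and $1 - U^2$ have the same law. Hence $\mathbf{E} U^2 = \frac12$. By Jensen's inequality and $U < 1$,
\[
 \tfrac12 \le \mathbf{E} U \le 2^{-1/2}, \qquad 2^{-3/2} \le \mathbf{E} U^3 \le \tfrac12 .
\]
Since $\int_0^1 \thet u^i du = \delta \, \mathbf{E} U^{i+1}/(i+1)$, we get $\delta/2 \le \Theta(1) \le \delta/\sqrt2$, and
\begin{align*}
 \text{(U):} \quad m_0 & = \Theta(1), & m_1 & = \delta/4, & m_2 & \ge \delta/(6\sqrt2); \\
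 \text{(L):} \quad m_0 & = \delta - \Theta(1), & m_1 & = \delta/4, & m_2 & \ge \delta/6 .
\end{align*}

With $a = 1 - p^2/R_1^2$, the inner integral in~\eqref{eq:basic} equals
\[
 \int_0^1 \frac{m \, du}{\sqrt{1 - a u^2} + \gamma u/R_1} \ge m_0 + \frac{a m_2}{2} - \frac{\gamma m_1}{R_1} .
\]
Here we used $1/z \ge 2 - z$ and $\sqrt{1 - a u^2} \le 1 - a u^2/2$. The inequalities~\eqref{eq:bounds} state that $R_0 - R_1 > m_0$ in cases (U) and (L). As $\int_0^1 \gamma \, d\eps = \delta/2$, it suffices to check that
\begin{equation}\label{eq:cond}
 \int_0^1 \Bigl( R_1 - \frac{p^2}{R_1} \Bigr) d\eps > \begin{cases} 3\delta/\sqrt2 & \text{in case (U),} \\ 3\delta/2 & \text{in case (L).} \end{cases}
\end{equation}

If $d = 2$ and $n \ge 1$, take $p = \frac32$. By Lemma~\ref{lem:shift}, $R_1 \ge j_{-\delta,2} > j_{2-\delta,1} > 3$. The integrand exceeds $\frac94 > 3/\sqrt2$, so~\eqref{eq:cond} holds in both cases.

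If $d + \alpha \ge 3$, then $\mu \ge -\frac12$, and we take $p = \mu + \frac12$. In case (L), formula~\eqref{eq:jlow} gives $R_1 - p^2/R_1 \ge R_1 - p \ge \frac\pi2 > \frac32$. In case (U) with $d = 2$ we have $\delta \le \frac12$, $p \le \frac12$ and $R_1 \ge \jl \ge \frac\pi2$, so the integrand exceeds $1.4 > 3\delta/\sqrt2$.

In case (U) with $d \ge 3$, suppose that the upper bound fails. Then $k \ge j - \delta/\sqrt2$, and by~\eqref{eq:jlow},
\[
 c := k - p \ge \pi - 1 - \delta/\sqrt2 + \eps\delta > 1 , \qquad p \ge 1 - \eps .
\]
Hence $k - p^2/k = c + cp/(c+p) \ge c + (1-\eps)/2$. The integral in~\eqref{eq:cond} is then at least $\pi - \frac14 - \frac{1}{\sqrt2} > 2.18 > 3/\sqrt2$. So the upper bound holds after all, a contradiction.

\subsection{Estimate for $d = 2$, $n = 0$ and $\alpha < 1$}

This is the only remaining case of~\eqref{eq:bounds}. Write $s = \frac12 - \tau$, with $0 < \tau < \frac12$.

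For the upper bound we use the test function $F(z^2) = z^{-s-3/2} J_{s+3/2}(z)$ in~\eqref{eq:ident}. The Weber--Schafheitlin integral~\cite[\S13.41]{watson} gives
\[
 \lambda_{2,0} \le Q(s) = \frac{2^{2s+3} \, \Gamma(s+\frac32)^2}{\pi (s+2)} .
\]
We have $Q(0) = 1$, and $(\log Q)'$ is concave because the digamma function is. So $(2s)^{-1} \log Q(s)$ is concave. At $s = \frac12$ its value is $\log\frac{32}{5\pi} < \log 2.04$, and its derivative is $0.408\ldots$ Therefore
\[
 k \le 2.04 \, e^{-0.4\tau} < 2.05 - 0.71\tau < j_{0,1} - \delta/\sqrt2 \le j - \Theta(1) .
\]
By convexity, the second inequality needs to be checked only at $\tau = 0$ and $\tau = \frac12$.

For the lower bound we use Theorem~1 of~\cite{dkk} with $N = 1$, and the upper estimate of the integral $I$ from Section~2 there. For $d = 2$ they state the following. Let $\mu_0 = 4^s \Gamma(1+s)^2$, $\mu_1 = (1+s)^2 \mu_0$ and $\sigma_i = \pi/(1+s+2i)$. Then $\lambda_{2,0}$ is not less than the zero in $(\mu_0,\mu_1)$ of the increasing function
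\[
 I + \frac{\lambda\sigma_0}{\mu_0 - \lambda} + \frac{\lambda\sigma_1}{\mu_1 - \lambda}, \qquad \text{where } I \le \frac{2+s}{s} \, \sigma_0 .
\]
At $\lambda = (1 + 0.4s)\mu_0$ this function is at most
\[
 \frac{\sigma_0}{s} \Bigl( -\frac12 + \frac{1+s}{3+s} \cdot \frac{1 + 0.4s}{1.6 + s} \Bigr) < 0 .
\]
Thus $k > (1 + 0.4s)^{1/(2s)} \mu_0^{1/(2s)} \ge 2.4 \, \Gamma(1+s)^{1/s}$. The function $s^{-1}\log\Gamma(1+s)$ is concave, with values $-0.5772\ldots$ at $0$ and $\log\frac\pi4$ at $\frac12$. Hence
\[
 k > 0.6\pi e^{-0.672\tau} > 1.88 - 1.27\tau .
\]
On the other hand, the test function $1 - r^2$ in Bessel's equation gives $j_{\mu,1}^2 \le 2(\mu+1)(\mu+3)$. Using the tangent to the concave function $\sqrt{2s(s+2)}$ at $s = \frac12$, we find
\[
 \jl + \delta - \Theta(1) \le \sqrt{2s(s+2)} + \delta/2 < 1.84 - 1.39\tau < k .
\]
This completes the proof of~\eqref{eq:bounds}.

\subsection{Asymptotic estimates}

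We now prove~\eqref{eq:asymp}. All implied constants are absolute. Since $0 < k \le j$, $\Theta \le \frac\pi4$ and $j > 2$, we may assume that $j > 10$. Let $b = \nu/j \in [0,1]$.

For $\mu \in [\nu-\delta,\nu]$, formula~\eqref{eq:watson} shows that $dj_{\mu,n+1}/d\mu < 3$ as long as $j_{\mu,n+1} \ge 2$. Hence $j - 3 \le j_{\mu,n+1} \le j$, and $\mu/j_{\mu,n+1} = b + O(1/j)$. Applying~\eqref{eq:watson} again,
\begin{equation}\label{eq:jj}
 j - \jl \le \delta h(b) + O(1/j) .
\end{equation}

Take $p = \nu + \frac32$ in~\eqref{eq:basic}. Since $j - 3 \le R_1 \le j$, there is an absolute constant $C$ such that, with $\omega = C/j$,
\[
 \sqrt{t + p^2/R_1^2} + \gamma/R_1 \le \sqrt{t+b^2} + \omega .
\]
Omitting $\omega$ from the resulting integral changes it by at most
\[
 \int_0^\infty \frac{\omega \, dt}{2(1+t)\sqrt{t} \, (\sqrt{t} + \omega)} = O\Bigl(\frac{\log j}{j}\Bigr) .
\]
In view of~\eqref{eq:h}, cases (U) and (L) give
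\[
 j - k \ge \Theta(b) - O\Bigl(\frac{\log j}{j}\Bigr), \qquad k - \jl \ge \delta h(b) - \Theta(b) - O\Bigl(\frac{\log j}{j}\Bigr) .
\]
Together with~\eqref{eq:jj}, these inequalities prove~\eqref{eq:asymp}, and so Theorem~\ref{th:bounds}. If $d \to \infty$ with $n$ fixed, then $b \to 1$, and~\eqref{eq:jj} shows that the gap in~\eqref{eq:bounds} tends to $0$. \qed

\begin{proof}[Proof of Corollary~\ref{cor:order}]
We have $j_{\nu,n+1} = \pi(n + \frac{d+1}{4}) + o(1)$ as $n \to \infty$. By~\eqref{eq:asymp},
\[
 \lambda_{d,n}^{1/\alpha} = \pi \bigl( n + \tfrac{d}{4} + \tfrac{\alpha}{8} \bigr) + o(1) ,
\]
which implies~(i).

For~(ii), we first show that $\lambda_{d,n}$ is real-analytic in $s \in (0,1)$. The inverse operator has the kernel~\cite{bgr}
\[
 G_s(y,y') = \frac{\Gamma(\frac d2) |y-y'|^{2s-d}}{4^s \pi^{d/2} \Gamma(s)^2} \int_0^{(1-|y|^2)(1-|y'|^2)/|y-y'|^2} \frac{t^{s-1} dt}{(1+t)^{d/2}} .
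\]
It is holomorphic in $s$ for $0 < \operatorname{Re} s < 1$, and $|G_s| \le \Gamma(\operatorname{Re} s)^2 |\Gamma(s)|^{-2} G_{\operatorname{Re} s}$. For real $s$ the operator norm is $1/\lambda_{d,0}$, which is locally bounded. We thus have a holomorphic family of bounded operators. For real $s$ they are compact and self-adjoint, with simple eigenvalues on radial functions. These eigenvalues are therefore analytic~\cite[Chapter~VII]{kato}.

By~\eqref{eq:bounds}, $\lambda_{d+2l,n} \to j_{\nu+l,n+1}^2$ as $\alpha \to 2$. These limits are pairwise distinct by Siegel's theorem, which states that $J_\mu$ and $J_{\mu+i}$ have no common positive zero when $\mu$ is rational and $i \ge 1$ is an integer~\cite[\S15.28]{watson}. So the difference of two of the functions $\lambda_{d+2l,n}$ has only isolated zeroes, and $X_d$ is countable.

To prove density, let $\zeta = s(\log t - i\pi)$. Then
\[
 \partial_s \thet(t) = \frac{1}{\pi s} \im \frac{\zeta}{1 - e^{-\zeta}} < 0 ,
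\]
because $(1 - e^{-\zeta})/\zeta = \int_0^1 e^{-u\zeta} du$ has positive imaginary part. Hence $A(\alpha) = \Theta(0) - \Theta(1)$ is strictly decreasing in $\alpha$. Given $\alpha_1 < \alpha_2$, fix $c$ with $A(\alpha_2) < c < A(\alpha_1)$.

As $l \to \infty$ we have $j_{\nu+l+1,1} - j_{\nu+l,1} \to 1$ and $(\nu+l)/j_{\nu+l,1} \to 1$. Since $\pi$ is irrational, every residue modulo $\pi$ is a limit point of $j_{\nu+l,1}$. Thus $j_{\nu,n+1} - j_{\nu+l,1} \to c$ along a sequence with $n, l \to \infty$. By~\eqref{eq:asymp}, along this sequence
\[
 \lambda_{d,n}^{1/\alpha} - \lambda_{d+2l,0}^{1/\alpha} \to c - A(\alpha) .
\]
The limit is negative at $\alpha_1$ and positive at $\alpha_2$. For suitable $n$ and $l$ the two eigenvalues exchange their order, and by continuity they coincide at a point of $(\alpha_1,\alpha_2)$.
\end{proof}

\section{Zeroes of the eigenfunctions}
\label{sec:nodal}

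In this section $d \ge 1$, and $\psi$ is an unbounded complete Bernstein function:
\[
 \psi(x) = c_0 + c_1 x + \int_{(0,\infty)} \frac{x}{x+t} \, \Pi(dt), \qquad c_0, c_1, \Pi \ge 0 .
\]
Theorem~\ref{th:sturm} is classical if $\Pi = 0$, so we assume that $\Pi \ne 0$. Write $\ph = \ph_{d,n}$, $\lambda = \lambda_{d,n} = \psi(k^2)$ with $k > 0$, and $\J = \J_\nu$. The function
\[
 F(x) = \int_D \ph(|y|) \J(x|y|^2) \, dy
\]
solves~\eqref{eq:eigen} with $\rho = x^\nu$ and $R = 1$. By Lemma~\ref{lem:shift}, we can choose the sign of $\ph$ so that $F > 0$ on $(-\infty,0]$.

The function
\[
 g(x) = \frac{\psi(x) - \lambda}{x - k^2} = c_1 + \int_{(0,\infty)} \frac{t \, \Pi(dt)}{(k^2+t)(x+t)}
\]
is bounded and strictly decreasing, and $xg(x)$ is non-decreasing. As $(x-k^2)g = \psi - \lambda$, we have $k^2 = x_n(x^\nu g, 1)$. Lemmas~\ref{lem:markov} and~\ref{lem:shift} give $k < j_{\nu,n+1}$ and, for $n \ge 1$, $k^2 > x_{n-1}(x^{\nu+2}g,1) \ge j_{\nu+1,n}^2$. This is the strict form of~\eqref{eq:kw}. In particular,
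\begin{equation}\label{eq:k}
 j_{\nu,n} < k < j_{\nu,n+1} .
\end{equation}

\begin{lemma}\label{lem:repr}
For $0 \le r < 1$ we have $\ph(r) = A \J(k^2 r^2) - H(r)$, where $A$ is a constant and $H$ is a convergent power series in $r^2$ with positive coefficients. Moreover, $\ph$ takes positive values arbitrarily close to $r = 1$.
\end{lemma}

\begin{proof}
The function $1/(\psi-\lambda)$ is holomorphic in $\C \setminus (-\infty,0]$, apart from a simple pole at $k^2$. It is real on the positive half-line and has negative imaginary part in the upper half-plane. It is bounded near $0^+$ and tends to $0$ at $+\infty$. Its Nevanlinna representation is therefore
\begin{equation}\label{eq:nev}
 \frac{1}{\psi(x) - \lambda} = \frac{1}{\psi'(k^2)(x - k^2)} + \int_{(0,\infty)} \frac{\sigma(dt)}{x+t} ,
\end{equation}
where $\sigma$ is a non-negative measure and the integral is bounded in $x > 0$. Since $\psi$ is not affine, $\sigma \ne 0$.

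Let $q \in C_c^\infty(D)$ be real and radial, and let $Q(x) = \int_D q(y) \J(x|y|^2) dy$, so that $Q \in \dom$. For $t > 0$ the function
\[
 G(x) = \frac{Q(-t) (x-k^2) F(x) + (t+k^2) F(-t) Q(x)}{x+t}
\]
is entire and belongs to $\dom$. Equation~\eqref{eq:eigen} gives
\[
 \int \frac{(\psi-\lambda) F Q x^\nu}{x+t} = -c(t) Q(-t), \qquad c(t) = \frac{1}{(t+k^2)F(-t)} \int \frac{(\psi-\lambda)(x-k^2) F^2 x^\nu}{x+t} > 0 .
\]
Next, the linear functional $Q \mapsto \int g F Q x^\nu$ vanishes when $Q(k^2) = 0$, by~\eqref{eq:eigen} with $G = Q/(x-k^2)$. So it is a multiple of $Q(k^2)$.

Multiply~\eqref{eq:nev} by $(\psi-\lambda) F Q x^\nu$ and integrate. Fubini's theorem applies, because $(\psi - \lambda) F Q x^\nu$ is integrable. By Plancherel's theorem, for some constants $A$ and $c_d > 0$,
\[
 \int_D \ph(|y|) q(y) \, dy = c_d \int F Q x^\nu = A Q(k^2) - c_d \int_{(0,\infty)} Q(-t) c(t) \, \sigma(dt) .
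\]
This is the required formula, with $H(r) = c_d \int \J(-t r^2) c(t) \sigma(dt)$. Indeed, $\J(-x)$ has positive Taylor coefficients, and taking $q \ge 0$ shows that the increasing function $H$ is finite on $[0,1)$.

Suppose that $\ph \le 0$ on $(r_0,1)$. Being analytic and non-zero, $\ph$ is negative on some interval $[r_1,r_2]$ with $r_1 > r_0$. Since $\J(-t r_0^2)/\J(-t r_1^2) \to 0$ as $t \to \infty$, we get $F(-t) < 0$ for large $t$. This contradicts the choice of sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sturm}]
Let $u(r) = A\J(k^2r^2)$, so that $\ph = u - H$. By Lemma~\ref{lem:repr}, $A \ne 0$. By~\eqref{eq:k}, $u$ has exactly $n$ zeroes in $(0,1)$, and its sign alternates on the $n+1$ intervals into which they divide $[0,1)$. Where $u \le 0$ we have $\ph < 0$. Call an interval \emph{positive} if $u > 0$ on it. By Lemma~\ref{lem:repr}, the last interval is positive, and it contains a point $r_*$ with $u(r_*) > H(r_*)$.

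Every other positive interval also contains a point where $u > H$. Indeed, let $r'$ be the point of maximum of $u$ in it, so that $u'(r') = 0$. The function $k^2u^2 + (u')^2$ has derivative $-2(d-1)(u')^2/r \le 0$. Hence
\[
 u(r') \ge u(r_*) > H(r_*) > H(r') .
\]

On a positive interval, since $\Delta u = -k^2 u$ and $\Delta H > 0$,
\[
 \bigl( r^{d-1} H^2 (u/H)' \bigr)' = -r^{d-1} u \, (k^2 H + \Delta H) < 0 .
\]
So $(u/H)'$ vanishes at most once in the interval, and there it changes sign from positive to negative. If the interval contains $0$, then $(u/H)' < 0$ for $r > 0$.

Thus in each positive interval the set $\{\ph > 0\} = \{u/H > 1\}$ is a non-empty subinterval. It contains $0$ if the interval does, and in the last interval it extends to $1$. It is separated from the zeroes of $u$. Its endpoints in $(0,1)$ are simple zeroes of $\ph$, and $\ph$ has no other zeroes. Therefore $\ph$ has one zero for each endpoint in $(0,1)$ of a positive interval. Each of the $n$ zeroes of $u$ is an endpoint of exactly one positive interval, and the theorem follows.
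\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:courant}]
Since $\alpha \notin X_d$, an eigenfunction corresponding to $\lambda_N$ has the form $V(y)\ph_{d+2l,n}(|y|)$, with $V$ a homogeneous harmonic polynomial of degree $l$. Let $M$ be the dimension of the space of spherical harmonics of degree less than $l$. By Courant's theorem on the sphere, $V$ has at most $M+1$ nodal domains there. By Theorem~\ref{th:sturm}, the eigenfunction has at most $(n+1)(M+1)$ nodal domains.

By Theorem~\ref{th:interlacing}, $\lambda_{d+2l',n'} < \lambda_{d+2l,n}$ whenever $l' \le l$, $n' \le n$ and $(l',n') \ne (l,n)$. Counted with multiplicity, there are at least $(n+1)M + n$ such eigenvalues. Hence $N + 1 \ge (n+1)(M+1)$, as required.
\end{proof}

\end{document}
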